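\documentclass[a4paper,12pt]{article}

\usepackage{mathpazo}
\usepackage{pifont}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[small]{titlesec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Complete rewriting systems and subgroups of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a finitely generated group with soluble word problem which is defined by a complete rewriting system with a regular set of left hand sides, and which has a subgroup of index three admitting no such system over any finite generating set. The subgroup does not even have a regular set of unique normal forms closed under taking factors, although the group has one defined by finitely many forbidden factors. Corresponding results follow for free factors, and for maximal subgroups of inverse monoids with finitely many idempotents.
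\end{abstract}

\section{Introduction}\label{sec:intro}

A complete rewriting system for a semigroup or a group selects a normal form for every element, and provides a procedure for reaching it. If the system is finite, or more generally if its left hand sides are recognised by a finite automaton, then the normal forms make up a regular language. The existence of such a system is therefore a useful finiteness condition; see \cite{Book} for finite systems, and \cite{ES,OKK} for infinite ones.

As with any finiteness condition, one would like to know whether it is shared by substructures of finite index. For semigroups the question can be asked for Rees index \cite{Ruskuc}, which counts the elements of the complement, or for Green index \cite{GR}, whose finiteness generalises both finite Rees index and finite index in groups. Many conditions pass to subsemigroups of finite Green index. They include finite generation, solubility of the word problem and automaticity \cite{CGR}, as well as stability and the minimal conditions on principal ideals, which were treated by Gray, Maltcev, Mitchell and Ru\v{s}kuc \cite{GMMR}.

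Rewriting systems have proved harder. Having a finite complete system passes in both directions across finite Rees index \cite{Wang,WW}, and it passes to finite extensions of groups \cite{GS}. But for subsemigroups of finite Green index the difficulty is already present in groups. Pride and Wang \cite{PW} proved that if $H$ has index $n$ in a group with a finite complete system, then the free product of $H$ with a free group of rank $n-1$ has one too. Whether $H$ itself must have one is a longstanding problem, and so is the corresponding question for free factors. The first is recalled in \cite{CGR}, and both in the recent work of Gray and Linton \cite{GL}. The familiar necessary conditions cannot separate a group from a subgroup of finite index. Such a subgroup inherits a soluble word problem, the homological finiteness properties, and also, by a theorem of Gilman \cite{Gilman}, a regular set of unique normal forms.

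The purpose of this paper is to show that there is nevertheless an obstruction. It comes from the fact that every factor of an irreducible word is irreducible. We use it to answer both questions in the negative for \emph{left-regular} systems, those whose left hand sides form a regular language. The results are collected in Table~\ref{table1}. We do not settle the questions for finite systems, since our groups are not finitely presented. We do show that the normal forms of a finite complete system belong to a class, those defined by finitely many forbidden factors, whose existence does not pass to subgroups of finite index.

\begin{table}[t]\footnotesize
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}\hline
 & subgroups of finite index & free factors\\ \hline\hline
regular cross-section & \checkmark\ \cite{Gilman} & \checkmark\ (see \cite{Bodart})\\ \hline
regular factorial cross-section & \ding{55}\ (Theorem \ref{main}) & \ding{55}\ (Theorem \ref{free})\\ \hline
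local cross-section & \ding{55}\ (Theorem \ref{main}) & \ding{55}\ (Theorem \ref{free})\\ \hline
left-regular complete system & \ding{55}\ (Theorem \ref{main}) & \ding{55}\ (Theorem \ref{free})\\ \hline
finite complete system & open & open\\ \hline
\end{tabular}
\end{center}
\caption{Inheritance of normal forms and rewriting systems in groups.}\label{table1}
\end{table}

Our groups are direct limits of small cancellation quotients of hyperbolic groups, in the manner of Ol'shanskii \cite{Ol}. The idea of giving an element a normal form by equating it to a product of large powers is taken from Muranov \cite{Mur1,Mur2}, who used it to construct boundedly generated groups, including ones with unique factorisations. Destroying a regular set of normal forms by introducing torsion goes back to \cite{Gilman}; see also \cite{Bodart}. Our task is different in that regular normal forms have to survive. We make them so rigid that, in the subgroup, none can be closed under factors.

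The main theorem is stated in Section~\ref{sec:defs}. We then deal in turn with the intended normal forms (Section~\ref{sec:normal}), small cancellation (Section~\ref{sec:sc}), the relations that may be imposed (Section~\ref{sec:quot}) and regular languages (Section~\ref{sec:lang}). The proof is completed in Section~\ref{sec:limit}, and Section~\ref{sec:free} contains the applications to free factors and maximal subgroups.

\section{Rewriting Systems, Cross-Sections and Index}\label{sec:defs}

Let $M$ be a monoid, let $X$ be a finite alphabet, and let $X^*\to M$ be a surjective homomorphism. A language $N\subseteq X^*$ is a \emph{cross-section} of $M$ if it is mapped bijectively onto $M$. A language is \emph{factorial} if it contains all factors of its words. It is \emph{local} if it consists of the words having no factor in some fixed finite set. Local languages are regular and factorial.

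A rewriting system $R\subseteq X^*\times X^*$ is \emph{complete} if it is terminating and confluent, and \emph{left-regular} if the set of its left hand sides is regular. A terminating system whose rules hold in $M$ is a complete system defining $M$ precisely when its irreducible words form a cross-section of $M$. This cross-section is regular and factorial if $R$ is left-regular, and local if $R$ is finite. When we say that $M$ has a cross-section or a rewriting system of some kind, we allow any finite alphabet and any homomorphism from $X^*$ onto $M$.

Our main result is the following.

\begin{thm}\label{main}
Let $Q$ be a finite group with at least three elements. There exist a finitely generated group $G$ with soluble word problem, and a normal subgroup $H$ with $G/H\cong Q$, such that:
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, widest=iii]
\item $G$ has a left-regular complete rewriting system;
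\item $G$ has a local cross-section;
\item $H$ has no regular factorial cross-section.
\end{enumerate}
In particular, $H$ has neither a left-regular complete rewriting system nor a local cross-section.
\end{thm}

\begin{cor}\label{indextwo}
For every $n\geq 2$ there is a group with a left-regular complete rewriting system which has a normal subgroup of index $n$ without one. The same holds for local cross-sections, and for regular factorial cross-sections.
\end{cor}

\begin{proof}
For $n\geq 3$ take $Q$ cyclic of order $n$. For $n=2$ take $Q$ cyclic of order $4$, and let $G>H_1>H$. The property in question is lost at one of these two steps.
\end{proof}

Thus none of the three properties is inherited by subsemigroups of finite Green index, and none is a commensurability or quasi-isometry invariant of groups.

\section{Normal Words}\label{sec:normal}

Fix $Q$, and fix an integer $D\geq\max\{10^4,|Q|\}$. Let $B=\{b_0,\ldots,b_D\}$, and let
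\[
F=\langle\, a,b_0,\ldots,b_D \mid b_0b_1\cdots b_D=1\,\rangle ,
\]
which is the free group on $a,b_1,\ldots,b_D$. Choose a homomorphism $\pi:F\to Q$ with $\pi(a)=1$ and $\pi(B)=Q$. In any quotient of $F$ we write $A=\langle a\rangle$. A \emph{normal word} of \emph{degree} $k$ is a word
\[
a^{n_0}x_1a^{n_1}\cdots x_ka^{n_k}\qquad (0\leq k\leq D,\ x_i\in B,\ n_i\in\mathbb{Z}).
\]
These will be the normal forms of $G$.

\begin{definition}
A quotient $\Gamma$ of $F$ is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*), leftmargin=*]
\item $\Gamma$ is hyperbolic, and $\pi$ factors through $\Gamma$;
\item distinct normal words represent distinct elements of $\Gamma$;
\item $A$ is malnormal, that is, $A\cap gAg^{-1}=1$ for all $g\in\Gamma\setminus A$.
\end{enumerate}
We denote by $W\subseteq\Gamma$ the set of elements represented by normal words.
\end{definition}

The group $F$ is admissible. Indeed, consider the rules deleting $aa^{-1}$, $a^{-1}a$ and the cyclic shifts of $b_0\cdots b_D$. Every overlap of two left hand sides has the form $pqp$, and both reductions give $p$. So this is a complete system for $F$, and normal words are irreducible. Conditions (A1) and (A3) are clear.

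Let $\Gamma$ be admissible. Then $AWA=W$, and since the inverse of a letter from $B$ is a product of $D$ such letters, we have
\begin{equation}\label{inW}
AB^{\pm1}A\subseteq W.
\end{equation}
No normal word of degree $2$ is equal in $\Gamma$ to one of smaller degree, and it follows that
\begin{equation}\label{letters}
ABA\cap AB^{-1}A=\emptyset,\qquad x^{-1}a^mx\notin AB^{\pm1}A\quad (x\in B^{\pm1},\ m\in\mathbb{Z}).
\end{equation}

To handle large powers of $a$ we use an ultrapower. Fix a non-principal ultrafilter on $\nat$; the phrase `almost all $t$' refers to it, and a quantity depending on $t$ is \emph{bounded} if one constant bounds it for almost all $t$. Let $\hA$ be the ultrapower of $A$, and let $\hG$ be the subgroup of the ultrapower of $\Gamma$ generated by $\Gamma$ and $\hA$. We represent $z\in\hG$ by a sequence $(z_t)$, and call the elements of $\hA\setminus A$ \emph{large}. A product
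\[
e_0\alpha_1e_1\cdots\alpha_ke_k\qquad(e_i\in\Gamma,\ \alpha_i\in\hA)
\]
is \emph{reduced} if all the $\alpha_i$ are large and $e_1,\ldots,e_{k-1}\notin A$. It is \emph{cyclically reduced} if also $e_0=1$ and $e_k\notin A$.

For each $t$, a reduced product labels a path in the Cayley graph of $\Gamma$. This path consists of $k$ \emph{sides}, each lying in a left coset of $A$, together with pieces of bounded length. The powers of a cyclically reduced product likewise label a bi-infinite path, its \emph{line}.

\begin{lemma}\label{paths}
The paths and lines just described have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, widest=ii]
\item They are quasigeodesics with bounded constants.
\item If a subpath of unbounded length stays within bounded distance of a left coset of $A$, then this coset contains one of the sides, and all but a bounded part of the subpath lies in that side.
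\end{enumerate}
Consequently $\hG$ is the amalgamated free product $\Gamma *_A\hA$.
\end{lemma}

\begin{proof}
This is standard; compare \cite[Section 2]{Ol}. The subgroup $A$ is quasiconvex and malnormal, so bounded neighbourhoods of two distinct left cosets of $A$ meet in a set of bounded diameter. Consecutive sides lie in distinct cosets, which gives (ii). It also shows that the Gromov products at the corners are bounded. Since the sides have unbounded length, the local-to-global principle for broken geodesics gives (i). By (i), a reduced product with $k\geq1$ is non-trivial in $\hG$.
\end{proof}

Let $\mathcal{T}$ be the Bass--Serre tree of this amalgam. We call its vertices $g\hA$ \emph{nodes}, and its vertices $g\Gamma$ \emph{hubs}. A \emph{step} is an oriented segment $(g\hA,\,g\Gamma,\,ge\hA)$ with $e\in\Gamma\setminus A$, and its \emph{label} is $AeA$. An oriented segment $(g\Gamma,\,g\hA,\,g\alpha\Gamma)$ has \emph{angle} $\alpha A\in\hA/A$ at its middle node. Labels and angles are invariant under $\hG$, and are inverted when the orientation is reversed. By (A3), only the identity fixes a step.

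We write $\|z\|$ for the translation length of $z$ on $\mathcal{T}$. A product $\alpha_1e_1\cdots\alpha_ke_k$ has translation length at most $2k$, with equality precisely when it is cyclically reduced. In that case the angles $\alpha_iA$ and the labels $Ae_iA$ repeat periodically along its axis.

Finally, we allow normal words $\alpha_0x_1\alpha_1\cdots x_k\alpha_k$ with $\alpha_i\in\hA$. Distinct such words represent distinct elements of $\hG$, by (A2), and the set $\hW$ of these elements satisfies $\hW\cap\Gamma=W$. A step labelled $AxA$ with $x\in B$ is an \emph{arrow}, and a \emph{walk} is a sequence of consecutive arrows. A normal word $w$ of degree $k$ traces a walk with $k$ arrows from the node $o=\hA$ to $wo$, and every walk from $o$ with at most $D$ arrows arises in this way. Hence:
\begin{equation}\label{unique}
\text{two walks with the same ends and at most $D$ arrows each coincide.}
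\end{equation}

\section{Small Cancellation}\label{sec:sc}

Throughout this section $\Gamma$ is admissible.

\begin{definition}
A cyclically reduced product $\rho=\alpha_1g_1\cdots\alpha_sg_s$, where $\alpha_i=(a^{n_i(t)})$, is \emph{balanced} if $s\geq D+1$ and, as $t\to\infty$,
\[
|n_i(t)|\to\infty,\qquad |n_i(t)|/|n_j(t)|\to1,\qquad \bigl||n_i(t)|-|n_j(t)|\bigr|\to\infty\quad(i\neq j).
\]
A \emph{power sequence} is a sequence $\rho=(c^{t!})$, where $c\in\Gamma$ has infinite order and is not conjugate into $A$. In either case we put
\[
\Gamma_t=\Gamma/\ncl{\rho_t},\qquad K=\{\,z\in\hG : z_t=1\text{ in $\Gamma_t$ for almost all }t\,\}.
\]
\end{definition}

Balanced exponents can be found in any prescribed infinite arithmetic progressions: take $|n_i(t)|=M(t^2+it)+O(1)$, where $M$ is a common multiple of the differences. Note that $K$ is a normal subgroup of $\hG$. The result we need is:

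\begin{thm}\label{sc}
Let $\rho$ be balanced or a power sequence.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, widest=iii]
\item For almost all $t$, the group $\Gamma_t$ is hyperbolic, and $A$ is infinite and malnormal in it.
\item If $\rho$ is a power sequence, then $K=1$.
\item Let $\rho$ be balanced, and let $1\neq z\in K$ with $\|z\|\leq4s-4$. Then either $z$ is conjugate to $\rho^{\pm1}$, or $\|z\|=4s-4$ and $z=\sigma^{-1}\sigma'$, where $\sigma,\sigma'$ are conjugates of $\rho^{\pm1}$ whose axes meet in a segment of length $2$ and traverse it in the same direction.
\end{enumerate}
\end{thm}

We deduce it from the small cancellation theory of hyperbolic groups. Let $R$ be a word, and let $\mathcal{R}$ be the set of cyclic shifts of $R^{\pm1}$. A prefix $U$ of $R_1\in\mathcal{R}$ is an \emph{$\varepsilon$-piece} if some $R_2\in\mathcal{R}$ has a prefix $U'$ such that $U'=YUZ$ and $YR_1Y^{-1}\neq R_2$ in $\Gamma$, where $|Y|,|Z|\leq\varepsilon$. Consider a van Kampen diagram over $\Gamma/\ncl{R}$. An arc of an $\mathcal{R}$-cell is \emph{$\varepsilon$-contiguous} to a boundary arc if these two arcs, together with two paths of length at most $\varepsilon$, bound a subdiagram without $\mathcal{R}$-cells.

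\begin{lemma}[{\cite[Lemma 4.6]{OOS}}]\label{oos}
Let the Cayley graph of $\Gamma$ be $\delta$-hyperbolic, let $\varepsilon\geq2\delta$, and let $0<\mu\leq0.01$. Suppose that all words in $\mathcal{R}$ are geodesic, that every $\varepsilon$-piece is shorter than $\mu|R|$, and that $|R|$ is sufficiently large in terms of $\varepsilon$ and $\mu$. Then $\Gamma/\ncl{R}$ is hyperbolic.

Moreover, suppose that a product of at most $12$ geodesic words is trivial in $\Gamma/\ncl{R}$ but not in $\Gamma$. Then a minimal diagram for it has an $\mathcal{R}$-cell with disjoint arcs $\varepsilon$-contiguous to subpaths of these words, at most one arc for each word, of total length greater than $(1-23\mu)|R|$.
\end{lemma}

\begin{lemma}\label{overlap}
Let $\rho$ be balanced, and let $\sigma,\sigma'$ be conjugates of $\rho^{\pm1}$ in $\hG$. If their axes share a segment of length $3$, then $\sigma'=\sigma^{\pm1}$.
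\end{lemma}

\begin{proof}
Inverting $\sigma'$ if necessary, assume that the two axes traverse the segment in the same direction. The segment has an interior node, at which the axes have the same angle. The $2s$ angles $\alpha_i^{\pm1}A$ are distinct, so $\sigma'=y\sigma y^{-1}$ for some $y$ fixing this node. Since $y$ carries one oriented axis to the other, it fixes the whole segment. The segment contains a step, and so $y=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sc}]
Fix $\varepsilon\geq2\delta$, and put $\mu=10^{-3}$, so that $1-23\mu=0.977$. Let $R_t$ be a shortest word conjugate to $\rho_t$. Its cyclic shifts are geodesic, and $|R_t|\to\infty$. The bi-infinite path labelled by its powers is an $|R_t|$-local geodesic, and hence a quasigeodesic with bounded constants. It therefore lies at bounded Hausdorff distance from a translate of $L_t$, where $L_t$ is the line of $\rho$, or the path labelled by the powers of $c$, respectively.

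An $\varepsilon$-piece gives two distinct conjugates of $\rho_t^{\pm1}$ whose translates of $L_t$ run together along the piece, in the same direction and at bounded distance. We claim that, for almost all $t$,
\begin{equation}\label{short}
\parbox{0.8\textwidth}{every $\varepsilon$-piece, and every arc $\varepsilon$-contiguous to part of a geodesic word for a power of $a$, is shorter than $\mu|R_t|$.}
\end{equation}

Suppose first that $\rho$ is a power sequence. Two translates of $L_t$ which run together for an unbounded length differ by an element of the maximal virtually cyclic subgroup containing $c$. This subgroup normalises $\langle c^{t!}\rangle$ for large $t$, so the two conjugates of $\rho_t^{\pm1}$, having the same direction, would be equal. Next, if $L_t$ ran along a coset of $A$ for an unbounded length, then a non-trivial power of $c$ would be conjugate into $A$, and by (A3) so would $c$. Thus in this case the lengths in \eqref{short} are bounded.

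Suppose now that $\rho$ is balanced. Each side of $L_t$ accounts for a subword of length $(1+o(1))|R_t|/s$, and $s>10^4$. So the assertion about arcs follows from Lemma~\ref{paths}(ii). A piece of length at least $\mu|R_t|$ would give three consecutive sides of $L_t$ staying within bounded distance of a translate $y_tL_t$. By Lemma~\ref{paths}(ii), they lie in the same cosets as three sides of $y_tL_t$. Multiplying by powers of $\rho_t$, we may assume that these sides lie within a bounded number of periods of the base points of the two lines. Then $y=(y_t)$ carries a node to a node, so $y\in\hG$, and the axes of $\rho$ and $y\rho y^{-1}$ share three nodes. By Lemma~\ref{overlap} the two conjugates are equal, a contradiction. This proves \eqref{short}. Hence Lemma~\ref{oos} applies for almost all $t$.

\smallskip
(i) For such $t$ the group $\Gamma_t$ is hyperbolic, and $a$ has infinite order in it by \eqref{short}. Suppose that $ha^mh^{-1}a^n=1$ in $\Gamma_t$, where $m\neq0$ and the word $h$ is geodesic in $\Gamma_t$. Multiplying $m$ and $n$ by a large integer, assume that the length of $a^m$ in $\Gamma_t$ exceeds $2|h|+|R_t|+2\varepsilon$. Regard the relation as a product of four words geodesic in $\Gamma$.

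By the choice of $m$, no cell is contiguous to both $h$ and $h^{-1}$. An arc contiguous to one of them has length at most $|R_t|/2+2\varepsilon$, since otherwise $h$ could be shortened in $\Gamma_t$. By \eqref{short}, the arcs of one cell have total length at most $(1/2+2\mu)|R_t|+2\varepsilon<0.977|R_t|$. So the relation holds in $\Gamma$, and $h\in A$.

\smallskip
(ii) Let $1\neq z\in K$, and write $z$ as a reduced product. By Lemmas~\ref{oos} and \ref{paths}(i), the path of $z_t$ runs along a translate of $L_t$ for more than $0.977$ of a period. This overlap is unbounded, and so includes an unbounded part of some side of the path. We have seen that this is impossible for a power sequence.

\smallskip
(iii) If $\rho$ is balanced and $1\neq z\in K$, the same overlap includes at least $0.96s$ consecutive complete sides of the translate of $L_t$. By Lemma~\ref{paths}(ii), their cosets are nodes of the segment $[\Gamma,z\Gamma]$ of $\mathcal{T}$. So this segment shares a subsegment of length at least $1.9s$ with the axis of a conjugate of $\rho$ in $\hG$. Write $\ell(z)$ for the length of $[\Gamma,z\Gamma]$, and let $\sigma$ be the conjugate of $\rho^{\pm1}$ which translates this axis, by $2s$, against the direction of $[\Gamma,z\Gamma]$. Then
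\[
\ell(\sigma z)\leq\ell(z)-1.8s .
\]

Now let $\|z\|\leq4s-4$. After conjugating we have $\ell(z)<4s$, so this reduction can be made at most twice before the identity is reached. Thus $z$ is conjugate to $\rho^{\pm1}$, or $z=\sigma^{-1}\sigma'$ for two such conjugates. In the latter case $\sigma'\neq\sigma^{\pm1}$, because $z\neq1$ and $\|\sigma^2\|=4s$. By Lemma~\ref{overlap}, their axes share at most a segment of length $2$. We apply the usual formulae for a product of two hyperbolic isometries of a tree \cite[Chapter 3]{Chiswell}. If the axes meet in a segment of length $l>0$ and traverse it in the same direction, then $\|z\|=4s-2l$; otherwise $\|z\|\geq4s$. Hence $l=2$, as required.
\end{proof}

\section{Admissible Quotients}\label{sec:quot}

We shall impose three kinds of relations. The first two serve only to identify words of a regular language. The third also supplies a missing normal form.

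\begin{thm}\label{moves}
Let $\Gamma$ be admissible, and let $\rho$ be one of the following:
\begin{enumerate}[label=\textup{(R\arabic*)}, leftmargin=*]
\item a power sequence;
\item a balanced product with $s>2D$ and $\pi(\rho_t)=1$ for all $t$;
\item a balanced product $\alpha_0x_1\alpha_1\cdots x_D\alpha_D\,g^{-1}$, where $x_i\in B$, $g\in\Gamma\setminus W$ and $\pi(x_1\cdots x_D)=\pi(g)$.
\end{enumerate}
Then $\Gamma_t$ is admissible for almost all $t$.
\end{thm}

The proof rests on two lemmas about (R3). In both, $w$ and $w'$ are normal words over $\hA$, and $z=w'w^{-1}$. Each period of the axis of $\rho$ consists of $D$ arrows followed by one step labelled $Ag^{-1}A$, which we call \emph{special}. By \eqref{inW}, neither a special step nor its reverse is an arrow.

\begin{lemma}\label{onecell}
If $\rho$ is as in \textup{(R3)}, then $z$ is not conjugate to $\rho^{\pm1}$.
\end{lemma}

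\begin{proof}
Take a counterexample for which the sum of the degrees is minimal. Interchanging $w$ and $w'$ if necessary, assume that $z$ is conjugate to $\rho$. We use the same symbols for the words and their walks. Put $v=wo$, so that $w$ runs from $o$ to $v$, and $w'$ from $o$ to $zv$.

If $w$ and $w'$ began with the same arrow, the two words would have a common prefix $\alpha x$ with $x\in B$. If $w$ and the translate of $w'$ by $z^{-1}$ ended with the same arrow, the words would have a common suffix $x\alpha$. Cancelling it would give a smaller counterexample, so neither happens.

Identify the axis of $z$ with the real line, so that the nodes are the integers, the hubs are the half-integers, and $z$ adds $D+1$. Let $p$ and $q$ be the projections of $o$ and $v$ to the axis. A walk visits every vertex of the geodesic between its ends, and a walk with at most $D$ arrows visits at most $D$ hubs. So neither $w$ nor $w'$ covers a whole period, and therefore
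\[
q<p<q+D+1 .
\]
The walk $w$ covers $[q,p]$ backwards, and $w'$ covers $[p,q+D+1]$ forwards. Let these closed intervals contain $k$ and $k'$ hubs respectively. Then $k\geq1$ and $k'\leq D$, while $k+k'$ equals $D+1$ plus the number of hubs among $p$ and $q$.

\smallskip
\textbf{Case 1:} \emph{$k=1$.} Then $k'=D$, and $p$ and $q$ are nodes. The walk $w'$ must consist of exactly the $D$ steps of $[p,q+D+1]$. Hence $o=p$ and $v=q$, and the remaining step $[q,p]$ is the special one. It follows that $w\in\hA g\hA$, so $g\in\hW\cap\Gamma=W$, a contradiction.

\smallskip
\textbf{Case 2:} \emph{$k\geq2$.} Then some hub $i+\frac12$ in $[q,p]$ is the middle of an arrow from $i$ to $i+1$. There are three possibilities.

If $q\leq i$ and $i+1\leq p$, then a part of $w$ runs from $i+1$ to $i$. It is a proper part, since $k\geq2$. Adding the arrow gives a non-empty closed walk with at most $D$ arrows, contrary to \eqref{unique}.

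If $p=i+\frac12$, then a proper non-empty initial part of $w$ runs from $o$ to $i$. Adding the arrow gives a walk from $o$ to $i+1$, which by \eqref{unique} is an initial part of $w'$. So $w$ and $w'$ begin with the same arrow, which was excluded.

If $q=i+\frac12$, then a proper non-empty final part of $w$ runs from $i+1$ to $v$. Prefixing the arrow gives a walk from $i$ to $v$, which by \eqref{unique} is a final part of the translate of $w'$ by $z^{-1}$. This was also excluded.
\end{proof}

\begin{lemma}\label{twocells}
If $\rho$ is as in \textup{(R3)}, then $z$ does not have the second form described in Theorem~\textup{\ref{sc}(iii)}.
\end{lemma}

\begin{proof}
Suppose that $z=\sigma^{-1}\sigma'$ has this form. Here $s=D+1$, so $\|z\|=4D$. The reverse of the walk $w$ followed by $w'$ leads from $wo$ to $zwo$ and has length at most $4D$ in $\mathcal{T}$. It is therefore a period of the axis of $z$. So $D$ of the labels in a period lie in $AB^{-1}A$, and the other $D$ lie in $ABA$.

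\smallskip
\textbf{Case 1:} \emph{the common segment of the axes of $\sigma$ and $\sigma'$ is a step.} After conjugating, we may write $\sigma=eP$ and $\sigma'=eP'$, where $AeA$ labels the common step, and $P,P'$ are reduced products beginning and ending with large elements. Then $z=P^{-1}P'$, and its $2D$ labels are those of $\sigma^{-1}$ and $\sigma'$ with the common step omitted. No special label can remain, so the common step is special for both axes.

If $\sigma$ and $\sigma'$ were both conjugate to $\rho$, or both to $\rho^{-1}$, they would be conjugate by an element fixing this step, and hence equal. So $\sigma^{-1}$ and $\sigma'$ are conjugate. But then the labels of $z$ all lie in $ABA$ or all lie in $AB^{-1}A$, which is impossible by \eqref{letters}.

\smallskip
\textbf{Case 2:} \emph{the middle of the common segment is a node.} As in Lemma~\ref{overlap}, we have $\sigma'=y\sigma y^{-1}$ for some $y\neq1$ fixing the segment. After conjugating, we may assume that $\sigma=\beta_1g_1\cdots\beta_sg_s$ is a cyclic shift of $\rho^{\pm1}$, and that $y=a^m$ with $m\neq0$. Since $a^m$ commutes with $\beta_1$, the labels of $z=\sigma^{-1}a^m\sigma a^{-m}$ include
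\[
Ag_1^{-1}a^mg_1A\quad\text{and}\quad Ag_sa^{-m}g_s^{-1}A .
\]
At least one of $g_1,g_s$ belongs to $B^{\pm1}$, and this again contradicts \eqref{letters}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moves}]
In all cases $\pi(\rho_t)=1$ for large $t$, so (A1) and (A3) follow from Theorem~\ref{sc}(i). Suppose that (A2) fails for almost all $t$. There are only finitely many sequences of at most $D$ letters from $B$, so we obtain distinct normal words $w,w'$ over $\hA$ with $z=w'w^{-1}\in K$. Then $z\neq1$ and $\|z\|\leq4D$. For (R1) and (R2) this contradicts Theorem~\ref{sc}. For (R3) it contradicts Theorem~\ref{sc}(iii) combined with Lemmas~\ref{onecell} and \ref{twocells}.
\end{proof}

We must also be able to keep an element out of a given set at all later stages. A \emph{constraint} is a sequence $(e_1,\ldots,e_k)$ of elements of $\Gamma$ with $1\leq k\leq D+1$. It \emph{holds} in a quotient of $\Gamma$ if $1\notin Ae_1\cdots Ae_k$ there. It is \emph{safe} if it holds and, in the case $k=D+1$, at least two of its terms lie outside $ABA$ and at least two lie outside $AB^{-1}A$.

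\begin{lemma}\label{safe}
In the situation of Theorem~\textup{\ref{moves}}, a constraint which is safe in $\Gamma$ is safe in $\Gamma_t$ for almost all $t$.
\end{lemma}

\begin{proof}
Suppose that it fails to hold for almost all $t$. Then $K$ contains an element $z=\alpha_1e_1\cdots\alpha_ke_k$, and $z\neq1$ because the constraint holds in $\Gamma$. We have $\|z\|\leq2k\leq2D+2<4D$. By Theorem~\ref{sc}, $\rho$ is of type (R3) and $z$ is conjugate to $\rho^{\pm1}$. So $k=D+1$, the product is cyclically reduced, and the double cosets $Ae_iA$ are the labels of $\rho^{\pm1}$. Hence $D$ of the $e_i$ lie in $ABA$, or $D$ of them lie in $AB^{-1}A$, contrary to safety.

The condition $e_i\notin AxA$, for $x\in B^{\pm1}$, is itself expressed by the constraint $(e_i,x^{-1})$. So these conditions are preserved as well.
\end{proof}

\section{Regular Factorial Languages}\label{sec:lang}

In this section $\Gamma$ is admissible, $Y$ is a finite alphabet whose letters represent elements of $\ker\pi$, and $N\subseteq Y^*$ is a regular factorial language. Let $N^{-1}$ be the language obtained by reversing the words of $N$ and letting each letter represent the inverse element. It is again regular and factorial.

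A \emph{pattern} of length $k$ is a language
\[
u_0c_1^*u_1\cdots c_k^*u_k\qquad(u_i,c_i\in Y^*),
\]
together with expressions $c_i=h_ia^{\kappa_i}h_i^{-1}$ in $\Gamma$, where $\kappa_i\neq0$. For $k\geq1$ put
\[
e_0=u_0h_1,\qquad e_i=h_i^{-1}u_ih_{i+1}\quad(0<i<k),\qquad e_k=h_k^{-1}u_k .
\]
The word with exponents $m_1,\ldots,m_k$ then represents
\begin{equation}\label{value}
e_0a^{\kappa_1m_1}e_1\cdots a^{\kappa_km_k}e_k .
\end{equation}
We call $e_0Ae_1\cdots Ae_k$ the \emph{hull} of the pattern. For $k=0$ we take the hull to be $Au_0$.

A set $e_0Ae_1\cdots Ae_k$ \emph{safely avoids} an element $f\in\Gamma$ if one of the following holds:
\begin{enumerate}[label=(S\arabic*), leftmargin=*]
\item $(e_1,\ldots,e_{k-1},e_kf^{-1}e_0)$ is a safe constraint;
\item the set is presented as $uAx_1A\cdots x_DAv$, and $f\in uAx_1'A\cdots x_D'Av$, where $x_i,x_i'\in B$ and $x_1\neq x_1'$.
\end{enumerate}
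Under (S1), $f$ lies outside the set in every quotient in which the constraint holds. Under (S2), it lies outside the set in every admissible quotient, by (A2).

The next theorem says that we can always stop $N$ from becoming a cross-section.

\begin{thm}\label{defeat}
Let $\mathcal{C}$ be a finite set of constraints which are safe in $\Gamma$. Then at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=*]
\item there is an admissible quotient of $\Gamma$ in which all members of $\mathcal{C}$ are safe and two distinct words of $N$ are equal;
\item there is an element $f\in\Gamma$ with $\pi(f)=1$ such that $N$ or $N^{-1}$ is a finite union of patterns whose hulls safely avoid $f$.
\end{enumerate}
\end{thm}

For the rest of the section we assume that (a) fails. In particular, distinct words of $N$ represent distinct elements of $\Gamma$. Moreover, by Theorem~\ref{moves} and Lemma~\ref{safe}, no $\rho$ of type (R1)--(R3) identifies two words of $N$ for almost all $t$. We need three lemmas.

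\begin{lemma}\label{patterns}
The language $N$ is a finite union of patterns, each of which has length $k\leq D+1$ and satisfies $e_1,\ldots,e_{k-1}\notin A$.
\end{lemma}

\begin{proof}
Take a deterministic automaton for $N$ in which every state lies on an accepting path. Let $c$ label a non-empty closed path, so that $uc^*v\subseteq N$ for some words $u,v$. Then $c$ has infinite order in $\Gamma$. It is conjugate into $A$, since otherwise (R1) would identify $uv$ with $uc^{t!}v$.

Call a pattern \emph{unambiguous} if different tuples of exponents give different words, and consider an unambiguous pattern contained in $N$. If $e_i\in A$ with $0<i<k$, then \eqref{value} depends on $m_i$ and $m_{i+1}$ only through $\kappa_im_i+\kappa_{i+1}m_{i+1}$. Two words of $N$ would then be equal in $\Gamma$. So $e_1,\ldots,e_{k-1}\notin A$.

Suppose that $k\geq D+2$. Letting the exponents depend on $t$, we obtain elements
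\[
z=e_0e_1\alpha_2e_2\cdots\alpha_{k-1}e_{k-1}e_k,\qquad z'=e_0\beta_1e_1\cdots\beta_ke_k
\]
whose terms are represented by words of the pattern. Now $z^{-1}z'$ is conjugate to
\[
\beta_1e_1\cdots\beta_{k-1}e_{k-1}\,\beta_ke_{k-1}^{-1}\,\alpha_{k-1}e_{k-2}^{-1}\cdots\alpha_2e_1^{-1}.
\]
For suitable exponents this is balanced, with $s=2k-2>2D$. So (R2) identifies two words of $N$, a contradiction. Hence $k\leq D+1$.

If some state had two different first-return paths, labelled $c$ and $c'$, then $N$ would contain an unambiguous pattern $u(cc^*c'c'^{*})^Dv$ of length $2D$. So every strongly connected component containing an edge is a single cycle. Sorting the accepting paths by what remains when complete turns around these cycles are deleted, we express $N$ as a finite union of patterns. They are unambiguous because the automaton is deterministic.
\end{proof}

Fix such a decomposition. Call one of its patterns \emph{positive} if it has length $D+1$ and $e_1,\ldots,e_D\in ABA$, and \emph{negative} if it has length $D+1$ and $e_1,\ldots,e_D\in AB^{-1}A$. Passing to $N^{-1}$ interchanges the two kinds.

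\begin{lemma}\label{rigid}
Suppose that there is a positive pattern. Then there are $u,v\in\Gamma$ such that all words of $N$ represent elements of $uWv$. Moreover, every pattern of length $D+1$ is positive, with $e_0\in uA$ and $e_{D+1}\in Av$.
\end{lemma}

\begin{proof}
Take a positive pattern, and put $u=e_0$ and $v=e_{D+1}$. Its words represent the elements $ua^{n_0}x_1a^{n_1}\cdots x_Da^{n_D}v$, where the $x_i\in B$ are fixed and the $n_i$ range independently over infinite arithmetic progressions.

Suppose that a word of $N$ represents $ugv$ with $g\notin W$. All words of $N$ represent elements of $\ker\pi$, so $\pi(g)=\pi(x_1\cdots x_D)$. Choosing balanced exponents in the progressions, we obtain a relation of type (R3) which identifies this word with a word of the pattern. The two words are distinct, since $g\notin W$. This contradiction proves the first assertion.

Now take any pattern of length $D+1$, and let all its exponents tend to infinity. We obtain a reduced product $e_0\alpha_1e_1\cdots\alpha_{D+1}e_{D+1}$ which equals $uwv$ for a normal word $w$ over $\hA$. By the normal form theorem for amalgamated products, $w$ has degree $D$, all its factors from $\hA$ are large, and the $e_i$ are as stated.
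\end{proof}

So far we have not used the hypothesis that $N$ is factorial. The following lemma is where the obstruction appears.

\begin{lemma}\label{obstruction}
In the situation of Lemma~\textup{\ref{rigid}}, let a positive pattern have $e_1\in Ax_1A$, where $x_1\in B$ and $\pi(x_1)\neq1$. Then $u^{-1}v^{-1}$ is represented by a normal word of positive degree whose first letter $b$ from $B$ satisfies $\pi(b)=\pi(x_1)$.
\end{lemma}

\begin{proof}
Put $h=h_2$. Since $e_0e_1=u_0u_1h$ and $\pi(u_0u_1)=1$, we have $\pi(u^{-1}h)=\pi(x_1)$. As $N$ is factorial, it contains both
\[
c_2^*u_2\cdots c_{D+1}^*u_{D+1}\qquad\text{and}\qquad u_0c_1^*u_1c_2^* .
\]
By Lemma~\ref{rigid} there are therefore large elements $\alpha_i,\beta_i$ such that
\[
(u^{-1}h)\,\alpha_2e_2\alpha_3\cdots e_D\alpha_{D+1}\in\hW\qquad\text{and}\qquad \beta_1e_1\beta_2\,(h^{-1}v^{-1})\in\hW .
\]

The walk of the first element passes through the node $u^{-1}h\hA$, after which it needs at least $D-1$ more arrows. So $u^{-1}h$ has a normal word of degree at most $1$. Since $\pi(u^{-1}h)=\pi(x_1)\neq1$, we have $u^{-1}h\in AbA$ for some $b\in B$ with $\pi(b)=\pi(x_1)$.

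The walk of the second element passes through the node $\beta_1e_1\hA\neq o$, after which at most $D-1$ arrows remain. So $h^{-1}v^{-1}$ has a normal word of degree at most $D-1$. Multiplying the two normal words gives the required normal word for $u^{-1}v^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defeat}]
Replacing $N$ by $N^{-1}$ if necessary, we may assume that either there is a positive pattern, or there are no positive and no negative patterns. In the first case take $u,v$ from Lemma~\ref{rigid}, and in the second put $u=v=1$. In both cases there are no negative patterns.

The element $u^{-1}v^{-1}$ has at most one normal word. So, by Lemma~\ref{obstruction}, at most one non-identity element of $Q$ occurs as $\pi(x_1)$ for a positive pattern. Since $|Q|\geq3$ and $\pi(B)=Q$, some letter $x_1'\in B$ is not the letter $x_1$ of any positive pattern. Choose $x_2',\ldots,x_D'\in B$ with $\pi(ux_1'\cdots x_D'v)=1$, and put
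\[
f_t=ua^tx_1'a^t\cdots x_D'a^tv .
\]
The hulls of the positive patterns safely avoid every $f_t$, by (S2).

Consider any other pattern, with hull $e_0Ae_1\cdots Ae_k$. The element $\varphi=(f_t)$ is a reduced product with $D+1$ large factors. So $\varphi\notin e_0\hA e_1\cdots\hA e_k$, as otherwise the pattern would be positive. For the same reason $e_k\varphi^{-1}e_0\notin\hA B^{\pm1}\hA$. Hence, for almost all $t$, the constraint
\[
(e_1,\ldots,e_{k-1},e_kf_t^{-1}e_0)
\]
holds in $\Gamma$, and its last term lies outside $AB^{\pm1}A$. It is safe, because the pattern is neither positive nor negative. There are only finitely many patterns, so (b) holds with $f=f_t$ for a suitable $t$.
\end{proof}

\section{The Limit Group}\label{sec:limit}

We can now assemble the group.

\begin{proof}[Proof of Theorem \ref{main}]
List the elements of $F$ as $g_1,g_2,\ldots$. Also list, as $N_1,N_2,\ldots$, all regular factorial languages over finite alphabets, each with every assignment of elements of $\ker\pi\leq F$ to its letters. We construct successive admissible quotients of $F$, together with a growing finite set of safe constraints. We start from $F$ and the empty set.

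At stage $i$, first apply Theorem~\ref{defeat} to $N_i$. In case (a), pass to the quotient it provides. In case (b), keep the group and add the constraints arising from (S1). Next, if $g_i\notin W$, choose $x_1,\ldots,x_D\in B$ with $\pi(x_1\cdots x_D)=\pi(g_i)$, and impose a relation of type (R3) with $g=g_i$. By Theorem~\ref{moves} and Lemma~\ref{safe}, we can do this so that the group remains admissible and all the constraints remain safe.

Let $G$ be the direct limit. The map $\pi$ induces a surjection $G\to Q$; let $H$ be its kernel. Every element of $G$ is represented by a normal word. That word is unique, because any equality in $G$ holds at some finite stage.

\smallskip
(i) Over the alphabet $\{a,a^{-1}\}\cup B$ take the rules $aa^{-1}\to1$ and $a^{-1}a\to1$, together with
\[
x_0a^{n_1}x_1\cdots a^{n_D}x_D\ \to\ w\qquad(x_j\in B,\ n_j\in\mathbb{Z}),
\]
where $w$ is the normal word equal in $G$ to the left hand side. The left hand sides form a regular language. Each rule either lowers the number of letters from $B$, or preserves it and shortens the word, so the system terminates. Its irreducible words are the normal words. Hence it is a complete system for $G$.

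\smallskip
(ii) Put $b=b_0$, and introduce letters, with ranks, representing the following elements:
\[
\begin{array}{lll}
x^{(i)}=b^{i-1}xb^{-i} & (x\in B\setminus\{b\},\ 1\leq i\leq D), & \text{of rank }3i-1;\\[1mm]
a_i^{\pm1}=b^ia^{\pm1}b^{-i} & (0\leq i\leq D), & \text{of rank }3i;\\[1mm]
d_i=b^{i-D} & (0\leq i<D), & \text{of rank }3i+1.
\end{array}
\]
For a normal word $w=a^{n_0}x_1\cdots x_ka^{n_k}$ we have
\[
wb^{-D}=a_0^{n_0}x_1^{(1)}a_1^{n_1}\cdots x_k^{(k)}a_k^{n_k}d_k ,
\]
where $b^{(i)}$ and $d_D$ are read as the empty word. So the words on the right form a cross-section of $G$. They are exactly the words in which nothing follows a letter $d_i$, and any two consecutive letters either have strictly increasing ranks or are two copies of the same letter $a_i^{\pm1}$. This cross-section is local.

\smallskip
(iii) Any generators of $H$ lift to $\ker\pi\leq F$, so a regular factorial cross-section of $H$ would be one of the $N_i$. If case (a) was used at stage $i$, two words of $N_i$ are equal in $G$. If case (b) was used, then $f$ or $f^{-1}$ is not represented by $N_i$ at any later stage, and hence not in $G$. This element belongs to $H$. In neither case is $N_i$ a cross-section.

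\smallskip
It remains to make the choices effectively. Hyperbolicity of a finitely presented group can be confirmed by an algorithm, which also finds a constant of hyperbolicity \cite{Pap}. One can then decide whether $a$ has infinite order, and compute generators for its centraliser; see \cite[Chapter III.$\Gamma$]{BH}. So if the centraliser is $A$, as it is in every admissible group, this can be confirmed. Membership of $y$ in $A$ is then expressed by the equation $ya=ay$. Conditions (A2) and (A3), and membership in $W$ or in any set $e_0Ae_1\cdots Ae_k$, now reduce to the solubility of finitely many finite systems of equations and inequations. This is decidable, uniformly in the hyperbolic group \cite{DG}.

Thus a witness for Theorem~\ref{defeat}(a) can be verified. So can a witness for (b), which consists of $f$, the patterns, and the elements appearing in (S2). At each stage we search for both in parallel, and then search for a suitable relation of type (R3) if one is needed. These searches terminate. The $N_i$ can be listed effectively, because it is decidable whether a regular language is factorial. Hence $G$ has a recursively enumerable set of defining relations. Enumerating their consequences finds the normal word of any given element, and this solves the word problem.
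\end{proof}

\begin{remark}
The last paragraph shows that the right hand sides of the rules in (i) are computable from the left hand sides. Also, Lemma~\ref{obstruction} needs only non-empty factors. So (iii) remains true if $H$ is presented as a semigroup rather than as a monoid.
\end{remark}

\section{Free Factors and Maximal Subgroups}\label{sec:free}

We finish with two consequences, which use the idea of Pride and Wang \cite{PW} of lifting a rewriting system to a covering. Let $G$, $H$ and $\pi$ be as above, and put $n=|Q|$. Let $\mathcal{G}$ be the groupoid with object set $Q$ and with a morphism $(q,g)$ from $q$ to $q\pi(g)$ for each $q\in Q$ and $g\in G$. It is connected, and its vertex groups are isomorphic to $H$. If $X$ is a generating alphabet for $G$, we regard $Q\times X$ as the set of edges of a graph on $Q$. Each word over $X$ lifts to a unique path starting at each vertex.

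\begin{thm}\label{free}
The free product of $H$ with a free group of rank $n-1$ has a left-regular complete rewriting system and a local cross-section. Hence neither property passes to free factors.
\end{thm}

\begin{proof}
This free product is the universal group of $\mathcal{G}$. Each of its elements is uniquely a product of non-identity morphisms in which no two consecutive ones are composable; see \cite{Higgins}. So if $N\subseteq X^*$ is a factorial cross-section of $G$, we obtain a cross-section $N'$ of the free product by taking the words over $Q\times X$ in which every factor that is a path projects into $N$.

If $N$ is local, then so is $N'$: we forbid the lifts of the forbidden factors. If $N$ is the set of irreducible words of a left-regular complete system, then $N'$ is the set of irreducible words of the system consisting of all lifts of its rules. This system is left-regular, and it terminates because reductions project to reductions over $X$.
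\end{proof}

Gray and Malheiro \cite{GM} proved that a regular semigroup with finitely many left and right ideals has a finite complete rewriting system whenever all its maximal subgroups do. For left-regular systems there is no such passage in the opposite direction.

\begin{thm}\label{brandt}
There is an inverse monoid with five idempotents which has a left-regular complete rewriting system, and which has a maximal subgroup without one.
\end{thm}

\begin{proof}
Take $n=3$, and let $S=\mathcal{G}\cup\{0,1\}$, where the product of non-composable morphisms is $0$. This is an inverse monoid with five idempotents, and $H$ is one of its maximal subgroups.

Take the lifted system from the previous proof. Add a letter $0$ and letters $\iota_q$ for the identity morphisms, and replace each empty right hand side by the appropriate $\iota_q$. Add the finitely many rules which send a non-composable pair of letters to $0$, delete $\iota_q$ next to a composable letter, and delete a letter next to $0$. The irreducible words are the empty word, $0$, the $\iota_q$, and the non-empty lifts of irreducible words. They form a cross-section of $S$.

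For termination, order $X^*$ by the transitive closure of rewriting and passing to a proper factor. This order is well founded. Given a word over the new alphabet, project its maximal $0$-free factors to $X^*$, deleting the $\iota_q$, and form the multiset of the non-empty projections. A lifted rule decreases this multiset. Every other rule shortens the word without increasing the multiset.
\end{proof}

In an admissible group we always have $W\neq\Gamma$, because $\hG$ contains reduced products of every length. So our sequence of quotients never stabilises, and $G$ is not finitely presented. A positive answer to the following would be a further step towards the problem of Pride and Wang for finite systems.

\begin{que}
Is there a finitely presented group with a left-regular complete rewriting system, and with a subgroup of finite index which has no regular factorial cross-section?
\end{que}

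\begin{thebibliography}{99}\small

\bibitem{Bodart} C. Bodart, Rational cross-sections, bounded generation and orders, arXiv:2210.04219.

\bibitem{Book} R.V. Book and F. Otto, \emph{String-Rewriting Systems}, Springer, 1993.

\bibitem{BH} M.R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CGR} A.J. Cain, R. Gray and N. Ru\v{s}kuc, Green index in semigroups: generators, presentations and automatic structures, \emph{Semigroup Forum} 85 (2012), 448--476.

\bibitem{Chiswell} I. Chiswell, \emph{Introduction to $\Lambda$-Trees}, World Scientific, 2001.

\bibitem{DG} F. Dahmani and V. Guirardel, Foliations for solving equations in groups: free, virtually free, and hyperbolic groups, \emph{J. Topol.} 3 (2010), 343--404.

\bibitem{ES} D.B.A. Epstein and P.J. Sanders, Knuth--Bendix for groups with infinitely many rules, \emph{Internat. J. Algebra Comput.} 10 (2000), 539--589.

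\bibitem{Gilman} R.H. Gilman, Groups with a rational cross-section, in \emph{Combinatorial Group Theory and Topology}, Ann. of Math. Stud. 111, Princeton University Press, 1987, 175--183.

\bibitem{GL} R.D. Gray and M. Linton, Finite complete rewriting systems for graphs of free groups with applications to free-by-cyclic, one-relator, and three-manifold groups, arXiv:2607.07496.

\bibitem{GM} R. Gray and A. Malheiro, Finite complete rewriting systems for regular semigroups, \emph{Theoret. Comput. Sci.} 412 (2011), 654--661.

\bibitem{GMMR} R. Gray, V. Maltcev, J.D. Mitchell and N. Ru\v{s}kuc, Ideals and finiteness conditions for subsemigroups, arXiv:1204.6602.

\bibitem{GR} R. Gray and N. Ru\v{s}kuc, Green index and finiteness conditions for semigroups, \emph{J. Algebra} 320 (2008), 3145--3164.

\bibitem{GS} J.R.J. Groves and G.C. Smith, Soluble groups with a finite rewriting system, \emph{Proc. Edinburgh Math. Soc.} 36 (1993), 283--288.

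\bibitem{Higgins} P.J. Higgins, \emph{Notes on Categories and Groupoids}, Van Nostrand Reinhold, 1971.

\bibitem{Mur1} A. Muranov, Diagrams with selection and method for constructing boundedly generated and boundedly simple groups, arXiv:math/0404472.

\bibitem{Mur2} A. Muranov, On torsion-free groups with finite regular file bases, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3609--3645.

\bibitem{Ol} A.Yu. Ol'shanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, \emph{Internat. J. Algebra Comput.} 3 (1993), 365--409.

\bibitem{OOS} A.Yu. Ol'shanskii, D.V. Osin and M.V. Sapir, Lacunary hyperbolic groups, \emph{Geom. Topol.} 13 (2009), 2051--2140.

\bibitem{OKK} F. Otto, M. Katsura and Y. Kobayashi, Infinite convergent string-rewriting systems and cross-sections for finitely presented monoids, \emph{J. Symbolic Comput.} 26 (1998), 621--648.

\bibitem{Pap} P. Papasoglu, An algorithm detecting hyperbolic groups, in \emph{Geometric and Computational Perspectives on Infinite Groups}, DIMACS Ser. 25, Amer. Math. Soc., 1996, 193--200.

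\bibitem{PW} S.J. Pride and J. Wang, Subgroups of finite index in groups with finite complete rewriting systems, \emph{Proc. Edinburgh Math. Soc.} 43 (2000), 177--183.

\bibitem{Ruskuc} N. Ru\v{s}kuc, On large subsemigroups and finiteness conditions of semigroups, \emph{Proc. London Math. Soc.} 76 (1998), 383--405.

\bibitem{Wang} J. Wang, Finite complete rewriting systems and finite derivation type for small extensions of monoids, \emph{J. Algebra} 204 (1998), 493--503.

\bibitem{WW} K.B. Wong and P.C. Wong, On finite complete rewriting systems and large subsemigroups, \emph{J. Algebra} 345 (2011), 242--256.

\end{thebibliography}

\end{document}
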